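\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Eh}{\widehat{{\mathcal E}}}
\newcommand{\ind}{{\mathbf 1}}

\title{\bf An elementary proof of quasi-regularity for the non-local Neumann form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vondra\v{c}ek's theorem that the quadratic form of the non-local Neumann problem is a quasi-regular Dirichlet form. One explicit sequence of compact sets yields all three defining properties. The proof uses no probability and no potential theory, and it applies to every open set whose boundary has measure zero. We also determine when the associated process can be realized as a Hunt process on the complement of the boundary.
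\end{abstract}

\section{Introduction}\label{s:intro}

Let $D\subset\R^d$ be an open set whose boundary has Lebesgue measure zero, and let $k(x,y)=\nu(x-y)$, where $\nu$ is a strictly positive symmetric L\'evy density, for instance $\nu(z)=|z|^{-d-\alpha}$ with $0<\alpha<2$. The Neumann problem of Dipierro, Ros-Oton and Valdinoci \cite{DRV} has the energy
\begin{equation}\label{e:form}
\Eh(u,v):=\frac12\iint_{(D^c\times D^c)^c}(u(x)-u(y))(v(x)-v(y))\,k(x,y)\,dx\,dy .
\end{equation}
To attach a Markov process to this energy, Vondra\v{c}ek \cite{Von} introduced the measure and the domain
\begin{gather*}
m(dx):=\ind_D(x)\,dx+\ind_{D^c}(x)\mu(x)\,dx,\qquad \mu(x):=\int_D k(x,y)\,dy,\\
\F:=\{u\in L^2(\R^d,m):\ \Eh(u,u)<\infty\}.
\end{gather*}
His main result, \cite[Theorem 4.4]{Von}, states that $(\Eh,\F)$ is a quasi-regular Dirichlet form on $L^2(\R^d,m)$ when $d\ge2$, $D$ is bounded, and $\nu$ is radial and non-increasing. (All references to \cite{Von} are to the arXiv version.) Later, Foghem and Kassmann \cite{FK} obtained regular Dirichlet forms from \eqref{e:form} with other reference measures, and Bogdan, Fafu{\l}a and Sztonyk \cite{BFS} studied the case of the half-line.

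The purpose of this note is to prove Vondra\v{c}ek's theorem directly from the definition. The proof in \cite{Von} rests on the regularity of the Dirichlet form of the L\'evy process killed on leaving $D$, and it makes a separate construction for each of the three conditions of quasi-regularity. We dispense with the killed process and write down one nest, \eqref{e:nest}, which serves for all three conditions. The tools are mollification-type density of test functions and dominated convergence. Boundedness of $D$, radial monotonicity of $\nu$ and the restriction $d\ge2$ are not needed.

Avoiding the killed process also closes a gap. In \cite{Von} its Dirichlet space is identified with the space of finite-energy functions that vanish \emph{almost} everywhere off $D$, whereas \cite[Theorem 4.4.3]{FOT} requires them to vanish \emph{quasi}-everywhere. The two spaces can differ under the stated hypotheses (Remark \ref{r:slit}); their equality is known as Kac regularity, cf.~\cite{Wir}. Our proof shows that quasi-regularity holds regardless. The further assertion of \cite[Theorem 4.6]{Von}, that there is an associated Hunt process on $\R^d\setminus\partial D$, turns out to hold exactly when the two spaces agree.

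The ingredients have precedents. The splitting $u=u\ind_D+u\ind_{D^c}$ in Lemma \ref{l:dense} comes from \cite[Section 2]{Von}. The series \eqref{e:g} is a variant of the classical construction of quasi-continuous versions, cf.~\cite[Theorem 2.1.3]{FOT}. Level sets of quasi-continuous functions are a standard source of nests in the theory of part forms, cf.~\cite[Theorem 3.3.8]{CF}, \cite{RS} and \cite[Section 3.1]{LY}, and the general structure of spaces defined by vanishing almost everywhere is described in \cite{Sto}. None of these results is needed for the proof of the main theorem.

The note is arranged as follows. Section \ref{s:prelim} contains the notation and a density lemma. The main result, Theorem \ref{t:main}, is proved in Section \ref{s:main}. Section \ref{s:process}, which is not used in that proof, concerns the process and the role of $\partial D$.

\section{Preliminaries on the energy spaces}\label{s:prelim}

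Throughout, $d\ge1$, the set $D\subset\R^d$ is non-empty and open with $|\partial D|=0$, and $\nu$ is an even Borel function with values in $(0,\infty)$ such that $\int(1\wedge|z|^2)\nu(z)\,dz<\infty$. Put $E:=\R^d\setminus\partial D$. If $K\subset\overline D^c$ is compact, then
$$
m(K)\le |K|\int_{\{|z|\ge \operatorname{dist}(K,D)\}}\nu(z)\,dz<\infty .
$$
So $m$ is a Radon measure on $E$, and $m(\partial D)=0$. Since $\mu>0$, the measure $m$ has the same null sets as Lebesgue measure, and ``a.e.'' refers to either.

Write $\delta u(x,y):=u(x)-u(y)$ and $J(dx,dy):=\frac12\ind_{(D^c\times D^c)^c}(x,y)k(x,y)\,dx\,dy$. The form norm on $\F$ is then
\begin{equation}\label{e:norm}
\|u\|_\F^2:=\|u\|^2_{L^2(m)}+\Eh(u,u)=\|u\|^2_{L^2(m)}+\|\delta u\|^2_{L^2(J)} .
\end{equation}
Let $W$ be the Hilbert space of all $u\in L^2(\R^d,dx)$ for which
\begin{equation}\label{e:W}
\|u\|_W^2:=\int u^2\,dx+\frac12\iint(\delta u)^2k\,dx\,dy=\int(1+\Phi(\xi))\,|\hat u(\xi)|^2\,d\xi
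\end{equation}
is finite. The last equality is Plancherel's theorem, with $\Phi(\xi)=\int(1-\cos\langle\xi,z\rangle)\nu(z)\,dz\le C(1+|\xi|^2)$. Thus $H^1(\R^d)$ embeds continuously in $W$, and densely, as one sees by cutting off $\hat u$. In particular, $C_c^\infty(\R^d)$ is dense in $W$. Note also that $\|\delta u\|_{L^2(J)}\le\|u\|_W$. Finally, set $W_D:=\{u\in W:\ u=0\text{ a.e.~on }D^c\}$.

\begin{lemma}\label{l:dense}
The subspace $W_D+C_c^\infty(\overline D^c)$ of $W\cap\F$ is dense in $\F$.
\end{lemma}

\begin{proof}
Directly from the definitions,
\begin{equation}\label{e:split}
\|v\|_\F=\|v\|_W\ \text{ if $v=0$ on $D^c$},\qquad
\|w\|_\F=\sqrt2\,\|w\|_{L^2(m)}\ \text{ if $w=0$ on $D$},
\end{equation}
whether or not these quantities are finite. Hence the subspace lies in $W\cap\F$. If $u\in\F$, then \eqref{e:split} gives $u\ind_{D^c}\in\F$, and so $u\ind_D\in W_D$. For $\varphi\in C_c^\infty(\overline D^c)$ we have
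$$
\|u-(u\ind_D+\varphi)\|_\F=\sqrt2\,\|u\ind_{D^c}-\varphi\|_{L^2(m)},
$$
which can be made arbitrarily small because $m$ is Radon on $\overline D^c$.
\end{proof}

\section{The Dirichlet form and its quasi-regularity}\label{s:main}

\begin{proposition}\label{p:df}
The space $\F$ is separable, and $\Eh$ with domain $\F$ is a Dirichlet form on $L^2(\R^d,m)$.
\end{proposition}

\begin{proof}
By \eqref{e:norm}, $u\mapsto(u,\delta u)$ maps $\F$ isometrically into the separable Hilbert space $L^2(m)\oplus L^2(J)$. Its range is closed, since $L^2$-convergent sequences have a.e.~convergent subsequences. The space $\F$ contains $C_c^\infty(E)$, which is dense in $L^2(m)$. Normal contractions increase neither $|u|$ nor $|\delta u|$.
\end{proof}

We use the terminology of \cite{CF}. An increasing sequence of closed sets $F_n$ is a \emph{nest} if the functions in $\F$ that vanish a.e.~outside some $F_n$ are dense in $\F$. A set is \emph{polar} if it is disjoint from all members of some nest. A function is \emph{quasi-continuous} if its restrictions to the members of some nest are finite and continuous. By \cite[Definition 1.3.8]{CF}, the form is \emph{quasi-regular} if
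\begin{itemize}
\item[(i)] some nest consists of compact sets;
\item[(ii)] the elements of some dense subset of $\F$ have quasi-continuous versions;
\item[(iii)] countably many quasi-continuous functions in $\F$ separate the points outside some polar set.
\end{itemize}

\begin{theorem}\label{t:main}
For all $D$ and $\nu$ as in Section \ref{s:prelim}, the Dirichlet form $(\Eh,\F)$ on $L^2(\R^d,m)$ is quasi-regular.
\end{theorem}

\begin{proof}
Let $(u_i)_{i\ge1}$ be $\|\cdot\|_\F$-dense in the set of non-negative elements of $W\cap\F$. Since $W\cap\F$ is stable under $u\mapsto u^\pm$, Lemma \ref{l:dense} shows that the linear span of the $u_i$ is dense in $\F$. Choose $f_{i,l}\in C_c^\infty(\R^d)$ with $\|u_i-f_{i,l}\|_W\le4^{-i-l}$, and put
\begin{equation}\label{e:g}
g:=\sum_{i,l\ge1}2^l\,|f_{i,l+1}-f_{i,l}| .
\end{equation}
The function $g:\R^d\to[0,\infty]$ is lower semicontinuous. The series converges absolutely in $W$, so $g<\infty$ a.e.~and $\delta g\in L^2(J)$.

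Take the version of $u_i$ that equals $\lim_l f_{i,l}$ on $\{g<\infty\}$ and $0$ elsewhere. On each closed set $\{g\le r\}$ the convergence is uniform, because $|f_{i,l+1}-f_{i,l}|\le2^{-l}r$ there. So the restriction of $u_i$ to this set is continuous and vanishes at infinity. Consequently the increasing sets
\begin{equation}\label{e:nest}
F_n:=\Big\{g\le n^2,\ \max_{i\le n}u_i\ge\frac1n\Big\},\qquad n\ge1,
\end{equation}
are compact, and every $u_i$ is continuous on every $F_n$.

(i) Fix $i$, and for $n\ge i$ let
$$
v_n:=\Big((u_i\wedge n)-\frac{1+g}{n}\Big)^+ .
$$
Where $v_n>0$ we have $g<n^2$ and $u_i>1/n$, so $v_n$ vanishes outside $F_n$. Almost everywhere,
$$
v_n\to u_i,\qquad 0\le v_n\le u_i,\qquad |\delta v_n|\le|\delta u_i|+|\delta g| .
$$
Hence $v_n\in\F$, and $v_n\to u_i$ in $\F$ by dominated convergence in $L^2(m)$ and in $L^2(J)$. As the $u_i$ span a dense subspace, $(F_n)$ is a nest.

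(ii) Linear combinations of the $u_i$ are dense in $\F$ and continuous on every $F_n$.

(iii) For an open ball $B$ with rational center and radius, let $\psi_B:=\operatorname{dist}(\cdot,B^c)\in H^1(\R^d)\subset W$. The countably many functions $h_{i,B}:=u_i\wedge\psi_B$ are continuous on every $F_n$. They belong to $\F$, since $0\le h_{i,B}\le u_i$ and $|\delta h_{i,B}|\le|\delta u_i|+|\delta\psi_B|$ a.e. Given distinct $x,y\in\bigcup_nF_n$, choose $i$ with $u_i(x)>0$ and $B$ with $x\in B$, $y\notin B$. Then $h_{i,B}(x)>0\ge h_{i,B}(y)$. The complement of $\bigcup_nF_n$ is polar by (i).
\end{proof}

\section{The process and the boundary of $D$}\label{s:process}

Theorem \ref{t:main} is the hypothesis of the general existence theorem \cite[Theorem 1.5.2]{CF}, whose conclusion in our setting reads as follows.

\begin{corollary}\label{c:process}
Outside some polar Borel set $N\subset\R^d$ there is an $m$-symmetric, $m$-tight special Borel standard process properly associated with $(\Eh,\F)$.
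\end{corollary}

It remains to decide when $E=\R^d\setminus\partial D$ can serve as the state space. Since $m(\partial D)=0$, we may regard $(\Eh,\F)$ as a form on $L^2(E,m)$. We use two standard facts about a locally compact separable metric space with a Radon measure $m$ of full support. First, every regular Dirichlet form has a properly associated Hunt process \cite[Theorem 1.5.1]{CF}. Second, the Dirichlet form of an $m$-symmetric Hunt process is quasi-regular on that space, see \cite[Theorem 1.5.3]{CF} and \cite{Fit}.

\begin{proposition}\label{p:boundary}
If $D$ is bounded, the following are equivalent:
\begin{itemize}
\item[(a)] $C_c^\infty(D)$ is dense in $W_D$;
\item[(b)] $(\Eh,\F)$ is regular on $L^2(E,m)$;
\item[(c)] some Hunt process on $E$ is properly associated with $(\Eh,\F)$;
\item[(d)] $\partial D$ is polar.
\end{itemize}
\end{proposition}

\begin{proof}
Assume (a). By Lemma \ref{l:dense} and \eqref{e:split}, $C_c^\infty(E)$ is dense in $\F$. It is also uniformly dense in $C_c(E)$, which gives (b). The first fact above shows that (b) implies (c). Under (c), the second fact provides a nest of compact subsets of $E$. This is also a nest in $\R^d$, and (d) follows.

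Assume (d), and let $(A_n)$ be a nest disjoint from $\partial D$. Given $v\in W_D$ and $\varepsilon>0$, choose $n$ and $w\in\F$ such that $w=0$ a.e.~outside $A_n$ and $\|v-w\|_\F<\varepsilon$. By \eqref{e:split},
$$
\|v-w\ind_D\|_W\le\|v-w\|_\F+\|(v-w)\ind_{D^c}\|_\F\le(1+\sqrt2)\,\varepsilon .
$$
The function $w\ind_D$ vanishes a.e.~outside $A_n\cap\overline D$, a compact subset of $D$. Its mollifications therefore eventually lie in $C_c^\infty(D)$, and they converge to it in $W$ by \eqref{e:W}. This proves (a).
\end{proof}

\begin{remark}\label{r:slit}
The Dirichlet space of the killed L\'evy process is the closure of $C_c^\infty(D)$ in $W$, so (a) is precisely the identification made in \cite{Von}. It is known to hold for bounded sets with continuous boundary; see \cite{FSV} for the stable kernel and \cite[Section 2]{FK}.

It can fail, however. Let $d\ge2$, let $\nu(z)=|z|^{-d-\alpha}$ with $1<\alpha<2$, and let $D=B(0,1)\setminus\{x_d=0\}$. Then $W=H^{\alpha/2}(\R^d)$, and since $\alpha/2>1/2$, restriction to the hyperplane $\{x_d=0\}$ is a continuous map from $W$ to $L^2(\R^{d-1})$. This map vanishes on $C_c^\infty(D)$. A function $\varphi\in C_c^\infty(B(0,1))$ with $\varphi(0)\ne0$ belongs to $W_D$ and has non-zero restriction, so it is not in the closure of $C_c^\infty(D)$. For this $D$ the statements (a)--(d) are all false, while Theorem \ref{t:main} and Corollary \ref{c:process} still apply.
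\end{remark}

\end{document}
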